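\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dom}{\operatorname{dom}}

\title{List coloring bipartite graphs with requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'ak, Norin and Postle proved that in a $d$-degenerate graph with lists of size $d+2$,
a positive fraction of any set of color requests can be granted. The best known fraction is of
order $d^{-3}$ in general and $d^{-2}$ for bipartite graphs. We show that for bipartite graphs it
does not tend to zero at all: it is $1/2-o(1)$, and $(1-o(1))/(d+2)$ for weighted requests.
Both values are asymptotically optimal, and the lists cannot be shortened.
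\end{abstract}

\section{Introduction}

A precoloring of a graph often fails to extend, and one may then settle for a coloring that agrees
with a good part of it. Dvo\v{r}\'ak, Norin and Postle~\cite{DNP} initiated the study of this
relaxation for list coloring. They showed that one color more than the greedy algorithm needs
is enough to keep a positive fraction of the precoloring. We are interested in how large this
fraction is.

Let $L$ be a list assignment for a graph $G$. An \emph{$L$-coloring} is a proper coloring that
gives each vertex $v$ a color from $L(v)$. A \emph{request} $r$ selects a color $r(v)\in L(v)$ for
each vertex $v$ of a set $\dom(r)\subseteq V(G)$. The graph $G$ with $L$ is \emph{$\eps$-flexible}
if for each request $r$, some $L$-coloring agrees with $r$ on at least $\eps|\dom(r)|$ vertices.
It is \emph{weighted $\eps$-flexible} if for all weights $w(v,c)\ge0$, where $c\in L(v)$, some
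$L$-coloring $\phi$ satisfies $\sum_v w(v,\phi(v))\ge\eps\sum_{v,c}w(v,c)$. The second property
implies the first, and we establish it through the following consequence of the linearity of
expectation.

\begin{lemma}[\cite{DNP}]\label{l:distrib}
If a random $L$-coloring $\phi$ of $G$ satisfies $\Prob[\phi(v)=c]\ge\eps$ whenever $c\in L(v)$,
then $G$ with $L$ is weighted $\eps$-flexible.
\end{lemma}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$
earlier neighbors. The main theorem of~\cite{DNP} states that such a graph with lists of size
$d+2$ is weighted $\eps$-flexible, and the proof gives $\eps=(d+2)^{-(d+1)^2}$. Kaul, Mathew,
Mudrock and Pelsmajer~\cite{KMMP} obtained $\eps=2^{-(d+1)}$ for unweighted requests, and Cambie
and Cames van Batenburg~\cite{CC} did so for weighted ones. Recently, Adak et al.~\cite{Adak}
reached $\eps=1/((d+1)(d^2+d+1))$ for unweighted requests. They lose the factor $d+1$ by passing
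to an independent set, so for bipartite graphs their argument gives $1/(2(d^2+d+1))$.

We determine the best value of $\eps$ for bipartite graphs asymptotically, in both versions.
We need less than degeneracy. Let us call a graph \emph{$d$-orientable} if it has an orientation
with all outdegrees at most $d$. By a theorem of Hakimi~\cite{Hakimi}, these are the graphs of
maximum average degree at most $2d$; they include all $d$-degenerate graphs.

\begin{theorem}\label{t:main}
There exists a constant $C$ such that the following holds for all sufficiently large $d$, with
$\gamma=C\sqrt{(\log d)/d}$. Every $d$-orientable bipartite graph with an assignment of lists of
size $d+2$ is $\frac{1-\gamma}{2}$-flexible and weighted $\frac{1-\gamma}{d+2}$-flexible.
\end{theorem}

The first value cannot exceed $1/2$, since the ends of an edge may request the same color.
The second cannot exceed $1/(d+2)$, since all colors of a list may have the same weight.

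For every $d$, we come within a factor of about two of the weighted optimum. Here $G$ need not be
bipartite. For a color $c$, let $G_c$ be the subgraph induced by the vertices whose lists
contain $c$.

\begin{theorem}\label{t:alld}
Let $d\ge0$, let $G$ be a $d$-orientable graph, and let $L$ be an assignment of lists of size
$d+2$ such that $G_c$ is bipartite for every color $c$. Then $G$ with $L$ is weighted
$\frac1{2d+5}$-flexible.
\end{theorem}

Longer lists can be shortened while keeping the requested colors. Hence, using
Theorem~\ref{t:main} for large $d$ and Theorem~\ref{t:alld} for the remaining values, we remove
the dependence on $d$ from the theorem of~\cite{DNP} for bipartite graphs.

\begin{corollary}\label{c:absolute}
There exists $\eps>0$ such that for every $d\ge0$, every $d$-orientable bipartite graph with an
assignment of lists of size at least $d+2$ is $\eps$-flexible.
\end{corollary}

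With lists of size $d+1$, any single request in a $d$-degenerate bipartite graph can be
granted~\cite{KMMP}. A positive fraction, which Problem~1 of~\cite{DNP} asks for, cannot be
guaranteed. Thus the list size in the results above is optimal.

\begin{theorem}\label{t:sharp}
For all $d\ge2$ and $\eps>0$, some $d$-degenerate bipartite graph with an assignment of lists of
size $d+1$ is not $\eps$-flexible.
\end{theorem}

In the other direction, one further color eliminates the error term for weighted requests.
The least $k$ such that $G$ is weighted $1/k$-flexible for all assignments of lists of size $k$ is
known as the \emph{fractional list packing number} of $G$. For $d$-degenerate graphs, it is at
most $2d$; see~\cite{CC,CCDK}.

\begin{theorem}\label{t:exact}
For all sufficiently large $d$, every $d$-degenerate bipartite graph with an assignment of lists
of size $d+3$ is weighted $\frac1{d+3}$-flexible.
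\end{theorem}

For arbitrary $d$-degenerate graphs with arbitrary lists of size $d+2$, we were not able to
improve the bound of~\cite{Adak}. We can, however, make $\eps$ depend only on the fractional
chromatic number $\chi_f$ at the cost of longer lists. All logarithms are natural.

\begin{theorem}\label{t:general}
Let $d\ge1$ and let $G$ be a $d$-degenerate graph. With any assignment of lists of size at least
$d+16\chi_f(G)\log(d+1)$, the graph $G$ is $\frac{1-2(d+1)^{-2}}{\chi_f(G)}$-flexible.
\end{theorem}

Our main tool is a process that assigns one color at a time, as in the kernel method of Bondy,
Boppana and Siegel (see~\cite{AT,Galvin}). The colors come in a random order, as they do
in~\cite{Adak}. The new ingredient is that a vertex sets aside two colors that none of its
outneighbors can use, after which it can give up all its other colors for free.
We describe the process and prove Theorem~\ref{t:alld} in Section~\ref{s:process}.
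Theorems~\ref{t:main} and~\ref{t:exact} are proved in Section~\ref{s:bip}, and
Theorems~\ref{t:sharp} and~\ref{t:general} in Section~\ref{s:other}.

\section{Open problems}

The statement we would most like to have is Theorem~\ref{t:alld} with no assumption on the
graphs $G_c$. Adak et al.~\cite{Adak} ask whether even $\Omega(1/d^2)$ can be achieved.

\begin{problem}
Is every $d$-degenerate graph with lists of size $d+2$ weighted $\Omega(1/d)$-flexible?
\end{problem}

Corollary~\ref{c:absolute} and Theorem~\ref{t:general} suggest a related question.

\begin{problem}
Is every $d$-degenerate graph $G$ with lists of size $d+2$ $\eps$-flexible for some $\eps>0$
depending only on the chromatic number of $G$?
\end{problem}

We do not know the answer for $3$-colorable graphs. Our argument uses the absence of odd cycles
in Lemma~\ref{l:basic}(iii) below, and we found no substitute for it. Finally, the error terms in
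Theorem~\ref{t:main} might be unnecessary.

\begin{problem}
Is every $d$-degenerate bipartite graph with lists of size $d+2$ $\frac12$-flexible and weighted
$\frac1{d+2}$-flexible?
\end{problem}

\section{Coloring with anchors}\label{s:process}

Throughout this section, $G$ is oriented with outdegrees at most $d$, and $L$ assigns lists of
size $d+s$, where $s\ge2$. We only consider colors that appear in some list. For each color $c$,
we assume that $G_c$ is bipartite, and we fix a partition of its vertex set into two independent
sets, its \emph{sides} (one may be empty).

We maintain a partial coloring of $G$ and a \emph{current list} $M(v)$ for each uncolored vertex
$v$. Initially, no vertex is colored and $M=L$. A color $c\in M(v)$ is \emph{private at $v$} if it
is not in the current list of any uncolored outneighbor of $v$. The \emph{slack} of $v$ is
$|M(v)|$ minus the number of uncolored outneighbors of $v$; initially, it is at least $s$.
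We use two operations.
\begin{itemize}
\item To \emph{settle} $v$ with a color $c$ private at $v$, we color $v$ by $c$ and delete $c$
from the current lists of its neighbors.
\item To \emph{call} a color $c$ on a side $X$ of $G_c$, we give the color $c$ to all uncolored
vertices $v\in X$ with $c\in M(v)$, and we delete $c$ from all current lists.
\end{itemize}
A current list never contains the color of a neighbor, so the partial coloring stays proper.

\begin{lemma}\label{l:basic}
Let $v$ be a vertex that is still uncolored after an operation.
\begin{itemize}
\item[(i)] If the operation settles a vertex $u$ and changes $M(v)$, then $u$ is an outneighbor
of $v$.
\item[(ii)] A color private at $v$ stays in $M(v)$ and stays private, unless the operation
calls it.
\item[(iii)] The slack of $v$ decreases by at most one, and only if the operation calls a color
private at $v$.
\end{itemize}
\end{lemma}
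\begin{proof}
A color of $M(v)$ is not private at any inneighbor of $v$, which gives (i). A color private at $v$
cannot be used to settle an outneighbor of $v$, and the lists only shrink; hence (ii) follows
from (i).

For (iii), note that $M(v)$ loses at most one color $c$. If this is due to settling, then $v$ also
loses an uncolored outneighbor by (i). Suppose that $c$ is called on $X$ and is not private at
$v$. Then $v$ has an uncolored outneighbor $u$ with $c\in M(u)$. Since $v$ stays uncolored, we
have $v\notin X$. Hence $u\in X$, and $u$ gets colored.
\end{proof}

The first $s$ colors that become private at a vertex will be its \emph{anchors}. Formally, there
are no anchors at the start, and an \emph{update} applies the following rules, with ties broken in
a fixed way, until neither applies.
\begin{itemize}
\item[(U1)] If an uncolored vertex $v$ has fewer than $s$ anchors and a color $c$ private at $v$
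is not one of them, make $c$ an anchor of $v$.
\item[(U2)] If an uncolored vertex $v$ has $s$ anchors and exactly one of them has not been
called, settle $v$ with that anchor.
\end{itemize}
An anchor remains an anchor after it is called. By Lemma~\ref{l:basic}(ii), an uncalled anchor of
an uncolored vertex is private, so (U2) is legal. Every update terminates, since each step adds an
anchor or colors a vertex.

A state is \emph{stable} if neither rule applies. A \emph{run} is a sequence of settlings, calls
and applications of the rules, beginning in the initial state, in which no color is called twice
and the state just before each call is stable.

\begin{lemma}\label{l:run}
In every stable state of a run, each uncolored vertex has a private color or positive slack.
Consequently, every run can be continued to an $L$-coloring of $G$.
\end{lemma}
\begin{proof}
Let $v$ be uncolored in a stable state. Suppose first that $v$ has fewer than $s$ anchors.
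Just before each earlier call, all colors private at $v$ were its anchors, since (U1) did not
apply. By Lemma~\ref{l:basic}(iii), the slack of $v$ has decreased at most $s-1$ times, and so it
is positive.

Suppose now that $v$ has $s$ anchors. The last of them was uncalled when it became an anchor.
From then on, each call reduces the number of uncalled anchors of $v$ by at most one, and just
before a call this number is not one, since (U2) does not apply. Hence it never reaches zero, and
$v$ has a private color.

For the last claim, perform an update and then call the remaining colors one by one, with an
update after each call. In the final state, an uncolored vertex would have an empty list, which
contradicts the first claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:alld}]
Let $s=2$ and start with an update. While some color is uncalled, choose uniformly at random a
pair $(z,X)$ consisting of an uncalled color $z$ and a side $X$ of $G_z$, call $z$ on $X$, and
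update. By Lemma~\ref{l:run}, this produces an $L$-coloring $\phi$.

Fix a vertex $v$ and a color $c\in L(v)$. Just before a call, let us say that a pair $(z,X)$ with
$z$ uncalled is \emph{critical} if
\begin{itemize}
\item[(a)] $v\in X$, or
\item[(b)] $v\notin X$, and $z$ is equal to $c$ or is an anchor of $v$, or
\item[(c)] $z\ne c$, and $v$ has an uncolored outneighbor $u\notin X$ whose set of anchors is
$\{z\}$ or $\{z,c\}$.
\end{itemize}
There are at most $d+2$ pairs of the first kind and at most three of the second. Each outneighbor
accounts for at most one pair of the third kind. Hence at most $2d+5$ pairs are critical.

We claim that until a critical pair is chosen, $v$ is uncolored and $c\in M(v)$. Indeed, by (a)
and (b), no call colors $v$, and neither $c$ nor an anchor of $v$ is called. In particular, (U2)
does not settle $v$. By Lemma~\ref{l:basic}(i), the only remaining danger is that (U2) settles an
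outneighbor $u$ of $v$ with $c$. In that case, $u$ has anchors $c$ and $z$, where $z$ was called
earlier on some side $X$. At that time $z$ was already an anchor of $u$, as a called color never
becomes one. Since $u$ stayed uncolored, we have $u\notin X$. Thus $(z,X)$ was critical by (c),
which proves the claim.

The color $c$ is eventually called, so a critical pair is eventually chosen. Conditionally on the
history and on the next call being the first critical one, the chosen pair is uniform among the
critical pairs. One of them consists of $c$ and the side containing $v$, and by the claim, this
pair colors $v$ by $c$. Hence $\Prob[\phi(v)=c]\ge1/(2d+5)$, and Lemma~\ref{l:distrib} applies.
\end{proof}

\section{Flexibility of bipartite graphs}\label{s:bip}

Now let $G$ be bipartite with parts $A$ and $B$. We aim to color almost all of $B$ while calling
only a small fraction of each list, so that the vertices of $A$ can get the colors they want.

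The \emph{process favoring $A$} starts with an update at time $0$. Each color $c$ receives an
independent exponential random time with mean $1$. At this time, we call $c$ on $B\cap V(G_c)$ and
update. Updates take no time, and we stop at a time $T$ specified later. Whatever the history,
each uncalled color is called at rate $1$. We use the following consequences.
\begin{itemize}
\item[(P1)] Calling a color of $M(u)$ colors $u$ when $u\in B$. Hence (U2) only settles vertices
of $A$. The list of an uncolored vertex $x\in A$ is $L(x)$ without the called colors, and the list
of an uncolored vertex $u\in B$ is $L(u)$ without the colors of its outneighbors.
\item[(P2)] For $u\in B$, the probability that $u$ stays uncolored with $|M(u)|\ge\ell$ up to time
$T$ is at most $e^{-\ell T}$.
\item[(P3)] For $u\in B$ and $c\in L(u)$, the probability that a call colors $u$ by $c$ at a
moment when $|M(u)|\ge\ell$ is at most $1/\ell$. Indeed, given the history and given that the next
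call colors $u$, the called color is uniform in $M(u)$.
\end{itemize}

With $s=2$ there is an obstacle. The outneighbors of a vertex $u\in B$ may share an anchor, and
when it is called, their other anchors may wipe out nearly all of $M(u)$. To prevent this, we
settle a small random fraction of the vertices as soon as they get an anchor. A widely shared
anchor is then used on many outneighbors of $u$, which gives $u$ a large slack.

\begin{lemma}\label{l:main}
Let $k=d+2$ be sufficiently large. There exists $\delta=O(\sqrt{(\log k)/k})$, depending only on
$k$, as follows. Let $G$ be a $d$-orientable bipartite graph with parts $A$ and $B$, and let $L$
assign lists of size $k$. Then there are numbers $q(u,c)\in[0,2/k]$, for $u\in B$ and $c\in L(u)$,
with $\sum_c q(u,c)\ge1-\delta$ for each $u$, such that for every request $r$ with domain $A$,
some random $L$-coloring $\phi$ satisfies
\begin{itemize}
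\item[(i)] $\Prob[\phi(x)=r(x)]\ge1-\delta$ for all $x\in A$, and
\item[(ii)] $\Prob[\phi(u)=c]\ge q(u,c)$ for all $u\in B$ and $c\in L(u)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let
$$\eta=\sqrt{\frac{\log k}{k}},\qquad m=\Bigl\lfloor\frac k{32}\Bigr\rfloor,\qquad
\lambda=\frac{\eta m}2,\qquad T=\frac{2\log k}{\lambda},$$
and note that $T=\Theta(\eta)$. We run the process favoring $A$ with $s=2$ and with one addition.
Whenever (U1) gives an anchor to a vertex $x\in A$, we toss a new independent coin that shows
heads with probability $\eta$, and on heads we immediately settle $x$ with this anchor.
The result is still a run, and (P1)--(P3) still hold.

A vertex $x\in A$ becomes \emph{alarmed} when one of its anchors is called for the first time.
This happens at rate at most $2$. A vertex of $A$ gets colored only if it is alarmed or one of its
at most two coins shows heads, and thus
\begin{equation}\label{e:A}
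\Prob[x\text{ is colored by time }T]\le2\eta+2T\qquad\text{for }x\in A.
\end{equation}

\vskip 5pt
\noindent{\bf Claim 1:} Each $u\in B$ is uncolored at time $T$ with probability $O(T^4)$.
\vskip 5pt

Consider the following events, all concerning the process up to time $T$.
\begin{itemize}
\item[$E_1$:] At least $k/4$ of the coins tossed for outneighbors of $u$ show heads.
\item[$E_2$:] Some color becomes an anchor of at least $m$ outneighbors of $u$, and fewer than
$\lambda$ of the coins tossed on the first $m$ of these occasions show heads.
\item[$E_3$:] At some time $t\le T$, at least $k/4$ outneighbors of $u$ have been alarmed, while
each color is an anchor of fewer than $m$ outneighbors of $u$.
\end{itemize}
The vertex and the color to which a coin belongs are determined before it is tossed, so the
Chernoff bounds apply to $E_1$ and $E_2$. At most $2d$ coins are tossed for outneighbors of $u$,
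and $2d\eta\le k/8$; hence $\Prob[E_1]\le e^{-k/24}$. The lists of these outneighbors contain at
most $dk$ colors, and so $\Prob[E_2]\le dk\,e^{-\eta m/8}$. Both bounds are $O(T^4)$.

To bound $\Prob[E_3]$, let $t_0=0$. For $i\ge1$, let $t_i$ be the first time such that at least
$m$ outneighbors of $u$ become alarmed during $(t_{i-1},t_i]$, with $t_i=\infty$ if this does not
happen by time $T$. Given the history up to $t_{i-1}\le T$, the expected number of outneighbors
that become alarmed during $(t_{i-1},T]$ is at most $2dT$. By Markov's inequality, $t_i\le T$ has
conditional probability at most $2dT/m$.

Suppose that $E_3$ occurs at time $t$. Then each call up to time $t$ alarms fewer than $m$
outneighbors of $u$, so each interval $(t_{i-1},t_i]$ with $t_i\le t$ contains fewer than $2m$ of
these alarms. Since $k/4\ge8m$, it follows that $t_4\le t$. Therefore,
$\Prob[E_3]\le(2dT/m)^4=O(T^4)$.

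Now suppose that none of the three events occurs and that $u$ is uncolored at a time $t\le T$.
If each color is an anchor of fewer than $m$ outneighbors of $u$, then fewer than $k/4+k/4$
outneighbors are colored, and $|M(u)|\ge k/2\ge\lambda$ by (P1). Otherwise, since $E_2$ does not
occur, at least $\lambda$ outneighbors of $u$ have the same color, and
$|M(u)|\ge k-(d-\lambda+1)\ge\lambda$. By (P2), the probability that $u$ is uncolored at time $T$
and none of the events occurs is at most $e^{-\lambda T}=k^{-2}=O(T^4)$. This proves Claim~1.

\vskip 5pt

At time $T$, let us say that $x\in A$ is \emph{ready} if $x$ is uncolored, $r(x)$ has not been
called, and all outneighbors of $x$ are colored. By (P1), the color $r(x)$ is then private at $x$.
We settle each ready vertex $x$ with $r(x)$; these operations do not interfere, as $A$ is
independent. Then we continue the run to an $L$-coloring $\phi$ using Lemma~\ref{l:run}.
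By (\ref{e:A}) and Claim~1, the probability that $x$ is not ready is at most
$2\eta+3T+O(dT^4)=O(\eta)$. This gives (i).

Let $q(u,c)$ be the probability that, by time $T$, a call colors $u$ by $c$ at a moment when
$|M(u)|\ge k/2$. This number does not depend on $r$, it satisfies (ii), and it is at most $2/k$
by (P3). If $u$ receives no color in this way, then either $u$ is uncolored at time $T$, or more
than $k/2$ of its outneighbors are colored by then. Claim~1, (\ref{e:A}) and Markov's inequality
give
$$1-\sum_{c\in L(u)}q(u,c)\le O(T^4)+\frac{d(2\eta+2T)}{k/2}=O(\eta),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $k=d+2$ and let $\delta$ be as in Lemma~\ref{l:main}. Given a request, let $A$ be a part
containing at least half of its domain. Restrict the request to $A$, and extend it arbitrarily to
the rest of $A$. By Lemma~\ref{l:main}(i), the expected fraction of the original requests that are
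granted is at least $(1-\delta)/2$.

For the weighted claim, apply Lemma~\ref{l:main} with each of the two parts in the role of $B$.
This defines $q(v,c)$ for all vertices $v$. Let $Z_v=\sum_{c\in L(v)}(2/k-q(v,c))$, so that
$1\le Z_v\le1+\delta$. Choose a request $r$ with domain $V(G)$ at random, with
$\Prob[r(v)=c]=(2/k-q(v,c))/Z_v$. Independently, choose one of the two parts uniformly to play the
role of $A$. Let $\phi$ be the random coloring that the lemma gives for the restriction of $r$ to
this part. Then
$$\Prob[\phi(v)=c]\ge\frac12q(v,c)+\frac12\cdot\frac{1-\delta}{1+\delta}\Bigl(\frac2k-q(v,c)\Bigr)
\ge\frac{1-2\delta}{k},$$
and we conclude by Lemma~\ref{l:distrib}.
\end{proof}

The coins give some colors a probability much larger than $1/k$, so this distribution cannot be
made exactly uniform. With three anchors, they are not needed.

\begin{proof}[Proof of Theorem~\ref{t:exact}]
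Fix an ordering in which each vertex has at most $d$ earlier neighbors, and direct each edge
towards its earlier end. Let $k=d+3$, $s=3$ and $T=4(\log k)/k$, and note that $T^2=o(1/k)$.
Run the process favoring $A$, without coins, until time $T$.

We then color the remaining vertices in the fixed order. When we reach an uncolored vertex $v$,
let $F(v)$ be its current list from time $T$ without the colors of its outneighbors. We give $v$ a
color from $F(v)$, in a way specified below. By Lemma~\ref{l:run}, $F(v)$ is non-empty whatever
the earlier choices were.

A vertex of $A$ is colored by time $T$ only if two of its anchors are called. Its anchors are
called at rate at most $3$, so this has probability at most $9T^2$.

Let us say that $u\in B$ is \emph{regular} if it is colored by time $T$ at a moment when
$|M(u)|\ge3k/4$. By (P1), (P2) and Markov's inequality, $u$ is irregular with probability at most
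$36T^2+e^{-3kT/4}=O(T^2)$. By (P3), it ends up with any given color with probability at most
$4/(3k)+O(T^2)$.

We say that $x\in A$ is \emph{regular} if at time $T$ it is uncolored, at most $k/10$ colors of
$L(x)$ have been called, and at most $k/10$ of its outneighbors are uncolored. Each of the three
conditions fails with probability $O(T^2)$, the second by the Chernoff bound and the third by
Markov's inequality. If $x$ is regular, then $|F(x)|\ge4k/5$. Furthermore, a color $c\in L(x)$
belongs to $F(x)$ if $x$ is regular, $c$ was not called, and all outneighbors of $x$ were colored
by time $T$. Hence
\begin{equation}\label{e:free}
\Prob[x\text{ is regular and }c\in F(x)]\ge1-T-O(dT^2)\ge1/2.
\end{equation}
None of these estimates depends on the choices made after time $T$.

Let $\phi_A$ be the coloring obtained in this way, and let $\phi_B$ be obtained symmetrically from
the process favoring $B$. We specify the choices in both colorings vertex by vertex, so that
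\begin{equation}\label{e:sum}
\Prob[\phi_A(v)=c]+\Prob[\phi_B(v)=c]=2/k\qquad\text{for all }c\in L(v).
\end{equation}
Suppose this has been done for all vertices before $v$. By symmetry, assume that $v\in A$.
Let $R$ be the event that $v$ is regular in the process favoring $A$. In $\phi_B$, and in $\phi_A$
outside of $R$, we make an arbitrary choice for $v$ if one is needed. Let
$$p(c)=2/k-\Prob[\phi_B(v)=c]-\Prob[\phi_A(v)=c\text{ and $R$ fails}].$$
For large $k$, the estimates above give $0\le p(c)\le2/k$. Moreover,
$\sum_{c\in L(v)}p(c)=\Prob[R]$.

It remains to choose $\phi_A(v)\in F(v)$ at random when $R$ holds, so that each color $c$ receives
total probability $p(c)$. By the max-flow min-cut theorem, this is possible provided that
$$\sum_{c\in S}p(c)\le\Prob[R\text{ holds and }F(v)\cap S\ne\emptyset]$$
for every non-empty set $S\subseteq L(v)$. If $|S|>k/5$, then the right side equals $\Prob[R]$.
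Otherwise, the left side is at most $2/5$, and the inequality follows from (\ref{e:free}).
This establishes (\ref{e:sum}). Taking $\phi_A$ or $\phi_B$ with equal probability and using
Lemma~\ref{l:distrib} finishes the proof.
\end{proof}

\section{Shorter and longer lists}\label{s:other}

To prove Theorem~\ref{t:sharp}, we iterate a variant of the classical construction of bipartite
graphs of large choosability~\cite{ERT}. Let $d\ge2$ and fix a set of $2d^2+d$ colors.
A \emph{cell} is a pair $(S,Q)$, where $S$ is a set of $d$ vertices and $Q$ is a set of $d$ colors.
A coloring $\phi$ \emph{freezes} the cell if $\phi(S)=Q$.

Let $P$ be the set of the $2d^2$ colors not in $Q$. To \emph{expand} the cell $(S,Q)$, we add
\begin{itemize}
\item for each $c\in P$, a vertex $y_c$ with list $Q\cup\{c\}$, adjacent to all of $S$, and
\item for each $d$-element set $D\subset P$ and each $c\in P\setminus D$, a vertex $u_{c,D}$ with
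list $D\cup\{c\}$, adjacent to $y_b$ for all $b\in D$.
\end{itemize}
The \emph{children} of $(S,Q)$ are all the cells
$(\{u_{c_1,D_1},\ldots,u_{c_d,D_d}\},\{c_1,\ldots,c_d\})$ in which $c_1,\ldots,c_d$ are distinct.
Their number $K$ depends only on $d$.

\begin{lemma}\label{l:cell}
Every coloring $\phi$ from the lists freezes at least one child of an expanded cell.
If it freezes the cell itself, then it freezes all the children.
\end{lemma}
\begin{proof}
If $\phi(S)=Q$, then $\phi(y_c)=c$ for all $c$, and thus $\phi(u_{c,D})=c$ for all $c$ and $D$.
This gives the second claim.

For the first, let $P'$ be the set of colors $c\in P$ such that $\phi(u_{c,D})\ne c$ for every
$D$. If $|P\setminus P'|\ge d$, then $d$ colors of $P\setminus P'$ give a frozen child. Hence,
assume that $|P'|>2d^2-d$. For $c\in P'$, let $Z_c$ consist of the colors of $P\setminus\{c\}$
that appear on none of the vertices $u_{c,D}$. Then $|Z_c|\le d-1$, since otherwise we could take
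$D\subseteq Z_c$ and leave no color for $u_{c,D}$.

Join $b,c\in P'$ by an edge if $b\in Z_c$ or $c\in Z_b$. The resulting graph is
$(2d-2)$-degenerate, and so it has an independent set of size at least $|P'|/(2d-1)>d$.
Let $c_1,\ldots,c_d$ be distinct elements of this set, and let $c_{d+1}=c_1$. For each $i$ we have
$c_{i+1}\notin Z_{c_i}$, so there is a set $D_i$ with $\phi(u_{c_i,D_i})=c_{i+1}$.
These vertices form a frozen child.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Generation $0$ is a single cell on $d$ isolated vertices with arbitrary lists of size $d+1$.
For $i=1,\ldots,n$, expand all cells of generation $i-1$, and let their children form
generation~$i$. Finally, for each of the $K^n$ cells $(S,Q)$ of generation $n$, add a vertex
adjacent to all of $S$. Its list consists of $Q$ and one more color, and it requests a color
from $Q$.

Each vertex has at most $d$ neighbors at the time it is added, so the graph is $d$-degenerate.
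It is bipartite, with one part formed by the vertices $y_c$ and the requesting vertices.
By Lemma~\ref{l:cell}, any coloring leaves at most $(K-1)^n$ cells of generation $n$ unfrozen.
A request attached to a frozen cell is not granted. Hence the fraction of granted requests is at
most $(1-1/K)^n$, which is less than $\eps$ for large $n$.
\end{proof}

The last proof combines the greedy algorithm with the familiar idea of distributing the colors
among independent sets at random; see for example~\cite{ERT,KMMP}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Let $\rho=\chi_f(G)$, so that $1\le\rho\le d+1$, and let $s=\lceil16\rho\log(d+1)\rceil$.
Given a request $r$, we can assume that all lists have size $k=d+s$. For each color $c$, choose a
random independent set $I_c$ that contains each vertex with probability at least $1/\rho$, and
\emph{mark} $c$ with probability $s/(4k)$. All these choices are independent. A vertex $v$
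\emph{owns} $c$ if $c\in L(v)$ and $v\in I_c$.

Color $G$ greedily in a degeneracy ordering. Each vertex $v$ has at least $s$ available colors.
Among them, it prefers $r(v)$ if it owns this color, then any color it owns, then any unmarked
color.

Let us say that $v$ is \emph{heavy} if $L(v)$ contains at least $s$ marked colors. This has
probability at most $\binom ks(s/(4k))^s\le(e/4)^s\le(d+1)^{-5}$. Only a heavy vertex can take a
marked color that it does not own, and adjacent vertices never own the same color. Hence, if $v$
owns a marked color and has no heavy earlier neighbor, then $v$ takes a color that it owns.
The probability that it fails to do so is therefore at most
$$e^{-s/(4\rho)}+d(d+1)^{-5}\le2(d+1)^{-4}.$$

If $v\in\dom(r)$ owns $r(v)$ and all its earlier neighbors take colors that they own, then $v$
receives $r(v)$. This has probability at least
$1/\rho-2d(d+1)^{-4}\ge(1-2(d+1)^{-2})/\rho$, and the theorem follows by the linearity of
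expectation.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Adak}
R.~Adak, L.~S. Chandran, S.~Gupta, T.~Kaiser, S.~Kalyanasundaram, R.~Mathew, S.~G. Nanoti,
S.~K. Sahoo, U.~Shankar and J.~M. Thomas,
List coloring degenerate graphs with requests, arXiv:2611.34348.

\bibitem{AT}
N.~Alon and M.~Tarsi, Colorings and orientations of graphs,
\emph{Combinatorica} 12 (1992), 125--134.

\bibitem{CC}
S.~Cambie and W.~Cames van Batenburg,
Fractional list packing for layered graphs, arXiv:2410.02695.

\bibitem{CCDK}
S.~Cambie, W.~Cames van Batenburg, E.~Davies and R.~J. Kang,
Packing list-colourings, arXiv:2110.05230.

\bibitem{DNP}
Z.~Dvo\v{r}\'ak, S.~Norin and L.~Postle, List coloring with requests,
\emph{J. Graph Theory} 92 (2019), 191--206; arXiv:1612.08698.

\bibitem{ERT}
P.~Erd\H{o}s, A.~L. Rubin and H.~Taylor, Choosability in graphs,
\emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{Galvin}
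F.~Galvin, The list chromatic index of a bipartite multigraph,
\emph{J. Combin. Theory Ser. B} 63 (1995), 153--158.

\bibitem{Hakimi}
S.~L. Hakimi, On the degrees of the vertices of a directed graph,
\emph{J. Franklin Inst.} 279 (1965), 290--308.

\bibitem{KMMP}
H.~Kaul, R.~Mathew, J.~A. Mudrock and M.~J. Pelsmajer,
Flexible list colorings: Maximizing the number of requests satisfied, arXiv:2211.09048.

\end{thebibliography}

\end{document}
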